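\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Fractional Moments of Dirichlet $L$-Functions\\ by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The estimate
\[\int_0^T|\zeta(\tfrac12+it)|^{2k}dt\ll_k T(\log T)^{k^2}\qquad(T\ge 2)\]
is expected to hold for every real $k>0$.  Ramachandra \cite{Ram}
obtained it for $0<k<2$ on the Riemann Hypothesis, and Heath-Brown
\cite{HB1} showed that no hypothesis is needed when $1/k$ is an integer.
For the $q$-analogue
\[M_k(q):=\sum_{\substack{\chi\bmod q\\ \chi\not=\chi_0}}
|L(\tfrac12,\chi)|^{2k}\]
Heath-Brown \cite{HBq} later proved the two results below.  In both of
them the modulus is arbitrary, and imprimitive characters are included.

\begin{theorem}\label{T1}
Let $0<k<2$.  If the Generalized Riemann Hypothesis holds, then
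\[M_k(q)\ll_k\phi(q)(\log q)^{k^2}.\]
\end{theorem}

\begin{theorem}\label{T2}
Let $k$ be the reciprocal of a positive integer.  Then, without any
hypothesis,
\[M_k(q)\ll_k\phi(q)(\log q)^{k^2}.\]
\end{theorem}

Two routes to such bounds are in use.  That of \cite{HBq} compares four
families of mean-value integrals on varying vertical lines.  It requires
an extension of Gabriel's convexity theorem and Montgomery's fourth
moment estimate, followed by a subharmonicity argument to get back to
the central point.  The other route splits the primes into many ranges,
truncates an exponential series on each range, and estimates the
contribution of the characters for which a truncation fails.  This is
the method of Harper \cite{Har} and, in its unconditional form, of
Radziwi{\l}{\l} and Soundararajan \cite{RS}; see also \cite{HRS}.  It
covers more values of $k$, but in its unconditional form it also needs a
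twisted moment formula.  In this way Gao \cite{Gao} and Gao and Zhao
\cite{GZ} have treated all $k\le 2$ when $q$ is prime, and an extension
to general moduli is indicated in \cite{GWZ}.

Our purpose is to give a short proof of Theorems \ref{T1} and \ref{T2}
which uses none of these tools.  We shall show that, for each individual
character, $|L(\tfrac12,\chi)|^{2k}$ is bounded in terms of a local mean
square of
\[S(s,\chi):=\sum_{n\le q}d_k(n)\chi(n)n^{-s},\]
where $d_k(n)$ is the $n$-th Dirichlet coefficient of $\zeta(s)^k$.
This inequality, which is (\ref{point}) below, comes from a single
application of the maximum principle.  The sum over $\chi$ enters only
at the last step, where orthogonality suffices.

The idea is easiest to describe under the Generalized Riemann
Hypothesis.  The Dirichlet series for $L^k-S$ has no terms with
$n\le q$.  Hence, at the point of the critical line where a suitably
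weighted form of this difference is largest, it must fall away to the
right at least as fast as $q^{-\sigma}$.  By the functional equation,
$L^k$ cannot fall away there much faster than $q^{-k\sigma/2}$.  When
$k<2$ these facts are compatible only if $L^k$ is controlled by $S$ and
its derivative.

We take from \cite{HB1,HBq} the polynomial $S$, the use of $L-S^{1/k}$
in the unconditional case, and the plan of playing the two rates of
decay against each other.  For the zeta-function on the Riemann
Hypothesis, Heath-Brown \cite{HB2}, drawing on ideas of Conrey and
Ghosh, has already replaced convexity by mean-value inequalities
involving derivatives.  Our saving comes from making the comparison at
one extremal point, rather than in mean.  The fact about boundary maxima
which permits this is a half-plane form of Jack's lemma \cite{Jack}.

\section{Logarithmic Derivatives}

We write $z=x+iy$ and $s=\sigma+it$.  Our first lemma involves no
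arithmetic.

\begin{lemma}\label{max}
Let $B>0$ and $0<\delta\le 1$.  Suppose that $f$ and $g$ are holomorphic
for $x>0$ and continuous for $x\ge 0$, and that
\begin{enumerate}
\item[(i)] $e^z(f(z)-g(z))\to 0$ as $|z|\to\infty$ in the half-plane
$x\ge 0$;
\item[(ii)] at each point of the imaginary axis $g$ is holomorphic, with
$|g|\le B$ and $|g'|\le B$;
\item[(iii)] at each point of the imaginary axis where $|f|>B$, the
function $f$ is holomorphic, with $\Re(f'/f)\ge -1+\delta$.
\end{enumerate}
Then $|f(0)|\le 4B/\delta$.
\end{lemma}

For the proof, put $E(z):=e^z(f(z)-g(z))$.  By (i) and the maximum
principle, the maximum of $|E|$ over $x\ge 0$ is attained at some point
$z_0$ of the imaginary axis.  Then (ii) gives
\[|f(0)|\le B+|E(0)|\le B+|E(z_0)|\le 2B+|f(z_0)|.\]
It is therefore enough to show that $|f(z_0)|\le 2B/\delta$, and in
doing so we may suppose that $|f(z_0)|>B$.  In that case $E$ is
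holomorphic and non-zero at $z_0$.  Since $z_0$ is a maximum, we have
there
\[\Re\frac{E'}{E}=\frac{\partial}{\partial x}\log|E|\le 0,\qquad
\Im\frac{E'}{E}=-\frac{\partial}{\partial y}\log|E|=0.\]
Thus $E'(z_0)=-\lambda E(z_0)$ for some real $\lambda\ge 0$, which is to
say that
\[\left(\frac{f'}{f}(z_0)+1+\lambda\right)f(z_0)=g'(z_0)+(1+\lambda)g(z_0).\]
By (iii) the bracket on the left has real part at least
$\delta+\lambda$.  Hence
\[|f(z_0)|\le\frac{2+\lambda}{\delta+\lambda}B\le\frac{2B}{\delta},\]
and the lemma is proved.

\medskip

Condition (iii) will be supplied by the following standard consequence
of the functional equation, which is unconditional.

\begin{lemma}\label{fe}
There is an absolute constant $C$ such that
\[\Re\frac{L'}{L}(\tfrac12+it,\chi)\ge-\tfrac12\log q-C\log(2+|t|)\]
whenever $\chi$ is a non-principal character modulo $q$ and
$L(\tfrac12+it,\chi)\not=0$.
\end{lemma}

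To see this, let $\chi$ be induced by the primitive character $\psi$
modulo $q_1$, and choose $\kappa\in\{0,1\}$ with
$\psi(-1)=(-1)^{\kappa}$.  The functional equation \cite[Chapter 9]{Dav}
shows that
\[\Lambda(s):=(q_1/\pi)^{s/2}\,\Gamma\left(\frac{s+\kappa}{2}\right)L(s,\psi)\]
satisfies $|\Lambda(\sigma+it)|=|\Lambda(1-\sigma+it)|$.  Thus
$\Re(\Lambda'/\Lambda)$ vanishes on the critical line, away from the
zeros, and Stirling's formula for $\Gamma'/\Gamma$ gives
\[\Re\frac{L'}{L}(\tfrac12+it,\psi)=-\tfrac12\log q_1+O(\log(2+|t|)).\]
Now $L(s,\chi)$ is obtained from $L(s,\psi)$ on multiplying by a factor
$1-w_p$, where $w_p=\psi(p)p^{-s}$, for each prime $p$ which divides $q$
but not $q_1$.  Since $|w_p|<1$, the logarithmic derivative of this
factor has real part
\[(\log p)\,\Re\frac{w_p}{1-w_p}
=\frac{\log p}{2}\left(\frac{1-|w_p|^2}{|1-w_p|^2}-1\right)
\ge-\tfrac12\log p.\]
The product of these primes is at most $q/q_1$, and Lemma \ref{fe}
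follows.

\section{Proof of the Theorems}

We treat the two theorems together, taking $v=1$ in Theorem \ref{T1} and
$v=1/k$ in Theorem \ref{T2}.  Put
\[a:=kv,\qquad\delta:=\frac{2-a}{6},\qquad\ell:=\log q,\]
so that $v$ is a positive integer, $0<a<2$ and $0<\delta<1$.  Implied
constants will depend on $k$ alone, unless a subscript indicates
otherwise.  Since $M_k(1)=M_k(2)=0$, and finitely many other moduli can
be absorbed in the implied constant, we may assume that $q$ is large in
terms of $k$.

Fix a non-principal character $\chi$ modulo $q$.  The function
$L(s,\chi)^a$ is holomorphic for $\sigma>\tfrac12$, continuous for
$\sigma\ge\tfrac12$, and holomorphic at each point of the critical line
where it does not vanish.  For Theorem \ref{T2} this is clear, since
$a=1$.  For Theorem \ref{T1} there are no zeros with $\sigma>\tfrac12$,
so that the branch of $\log L(s,\chi)$ given by the Euler product
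continues to this half-plane, and across each point of the critical line
which is not a zero.  We then take $L^a=\exp(a\log L)$, with the value
$0$ at the zeros.  This is our only use of the Generalized Riemann
Hypothesis.  We also note that the partial sums of $\chi$ are at most
$q$ in modulus, so that partial summation gives
\begin{equation}\label{triv}
|L(s,\chi)|\le 2q|s|\qquad(\sigma\ge\tfrac12).
\end{equation}

As a weight we use
\[W(z):=\exp\left(-\frac{\delta}{v}\sqrt{z+2}\right)\qquad(x>-2),\]
with the principal square root.  If $x\ge-1$ then $|\arg(z+2)|<\pi/2$
and $|z+2|\ge\max(1,|z|)$, whence
\begin{equation}\label{W}
|W(z)|^v\le e^{-\delta\sqrt{|z|/2}}\qquad\mbox{and}\qquad
v\left|\frac{W'}{W}(z)\right|\le\delta\qquad(x\ge-1).
\end{equation}
From now on $s$ and $z$ are related by $s=\tfrac12+z/\ell$.  We define
\[f(z):=L(s,\chi)^aW(z)^v,\qquad h(z):=S(s,\chi)W(z),\qquad g(z):=h(z)^v,\]
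and
\[K(\chi):=\int_{-\infty}^{\infty}|h(-1+iy)|^2dy,\qquad
B:=v\,(1+K(\chi))^{v/2},\]
and proceed to check the three conditions of Lemma \ref{max}.

For (i) we write
\[e^z(f(z)-g(z))=q^{s-1/2}\left(L(s,\chi)^a-S(s,\chi)^v\right)\cdot W(z)^v.\]
When $\sigma>1$ the function $L(s,\chi)^a$ is the $v$-th power of the
absolutely convergent series $\sum d_k(n)\chi(n)n^{-s}$.  Its Dirichlet
coefficients therefore agree with those of $S(s,\chi)^v$ for $n\le q$.
It follows that the factor multiplying $W(z)^v$ is $O_{k,q}(1)$ for
$\sigma\ge 2$.  By (\ref{triv}) the same factor is $O_{k,q}(|s|^2)$ for
$\tfrac12\le\sigma\le 2$.  Condition (i), in which no uniformity in $q$
is required, now follows from (\ref{W}).

For (ii) we observe that $S(s,\chi)$ is bounded for $x\ge-1$, so that
$h$ decays rapidly in this half-plane, by (\ref{W}).  Cauchy's formula,
with the contour closed to the right, therefore yields
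\[h^{(j)}(iy)=-\frac{1}{2\pi i}\int_{-1-i\infty}^{-1+i\infty}
\frac{h(w)}{(w-iy)^{j+1}}\,dw\qquad(j=0,1).\]
The integral of $|w-iy|^{-2j-2}$ along this line is at most $\pi$.  By
the Cauchy--Schwarz inequality both $|h(iy)|$ and $|h'(iy)|$ are then at
most $K(\chi)^{1/2}$.  This gives (ii), since $g=h^v$ and
$g'=vh^{v-1}h'$.

For (iii), suppose that $|f(iy)|>B$.  Then $L(\tfrac12+iy/\ell,\chi)\not=0$,
so that $f$ is holomorphic at $iy$.  As $B\ge 1$, we see from
(\ref{triv}) and (\ref{W}) that
\[e^{\delta\sqrt{|y|/2}}\le\{2q(1+|y|)\}^2,\]
which forces $y\ll\ell^2$.  Lemma \ref{fe} and (\ref{W}) now show that
\[\Re\frac{f'}{f}(iy)
=\frac{a}{\ell}\,\Re\frac{L'}{L}\left(\frac12+\frac{iy}{\ell},\chi\right)
+v\,\Re\frac{W'}{W}(iy)
\ge-\frac{a}{2}-\delta-O\left(\frac{\log\ell}{\ell}\right).\]
Since $a/2=1-3\delta$, this is at least $-1+\delta$ once $q$ is large
enough in terms of $k$.

Lemma \ref{max} therefore applies, and tells us that
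$|L(\tfrac12,\chi)|^ae^{-\delta\sqrt2}\le 4B/\delta$.  On raising this
to the power $2/v$ we reach the pointwise bound
\begin{equation}\label{point}
|L(\tfrac12,\chi)|^{2k}\ll 1+K(\chi).
\end{equation}

We now sum over $\chi$.  The integers $n\le q$ are distinct modulo $q$,
so that on the line $\sigma=\tfrac12-1/\ell$ orthogonality gives
\[\sum_{\chi\bmod q}|S(s,\chi)|^2
=\phi(q)\sum_{\substack{n\le q\\ (n,q)=1}}\frac{d_k(n)^2}{n^{1-2/\ell}}
\le e^2\phi(q)\prod_{p\le q}\,\sum_{j=0}^{\infty}\frac{d_k(p^j)^2}{p^j}.\]
Here $d_k(p^j)=k(k+1)\cdots(k+j-1)/j!$ lies between $0$ and $j+1$.  Each
factor of the product is thus $1+k^2/p+O(p^{-2})$, and the product is
$O(\ell^{k^2})$ by Mertens' theorem.  We conclude from (\ref{point}) and
(\ref{W}) that
\[M_k(q)\ll\phi(q)+\phi(q)\ell^{k^2}\int_{-\infty}^{\infty}|W(-1+iy)|^2dy
\ll\phi(q)(\log q)^{k^2},\]
which proves both theorems.

\end{document}
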